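\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Web}{\mathrm{Web}}
\newcommand{\tWeb}{\widetilde{\mathrm{Web}}}
\newcommand{\Rout}{\mathrm{Rout}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\al}{\operatorname{al}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Web permutations and Kazhdan--Lusztig polynomials]
{Web permutations, a $q$-Seidel triangle and\\ Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

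\begin{abstract}
Dong, Lin and Pan proved the conjecture of Hwang, Jang and Oh that the Seidel
triangle counts, by first letter, the web permutations whose matching joins only
consecutive points. They asked for a characterization of these permutations. We
give such a characterization and prove bijectively a $q$-analog of their theorem.
The entries of the resulting $q$-Seidel triangle are Kazhdan--Lusztig polynomials.
More generally, for every noncrossing matching we construct a statistic on the web
permutations with that matching whose generating function is a Kazhdan--Lusztig
polynomial. This comes from a subtraction-free and nonrecursive formula for
$P_{\pi,w}(q)$, valid for all $\pi$ and all $123$-avoiding $w$. The same formula
describes the Specht-to-web transition matrix of shape $(n,n)$ for the Hecke
algebra, and it answers a question of Heard and Kujawa in the negative.
\end{abstract}

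\keywords{Web permutations; Seidel triangle; Genocchi numbers; Kazhdan--Lusztig
polynomials; Temperley--Lieb algebra.}
\maketitle

\section{Introduction}

Write $\Sym_n$ for the symmetric group on $[n]:=\{1,\ldots,n\}$, and $\inv(h)$ for
the number of pairs $i<j$ with $h_i>h_j$ in a word $h$. Hwang, Jang and
Oh~\cite{HJO} attached to every $\sigma\in\Sym_n$ a noncrossing matching
$M(\sigma)$ of $[2n]$. They also singled out a set $\Web_n\subseteq\Sym_n$ of
\emph{web permutations}, which records how the Specht basis of shape $(n,n)$
expands in the $\mathrm{SL}_2$-web basis. Both definitions are recalled in
Section~\ref{sec:code}.

Web permutations can be recognized from their cycles. A word of distinct integers
is an \emph{Andr\'e permutation} if it has at most one letter, or if it factors as
$u\,m\,v$, where $m$ is its least letter, $u$ and $v$ are Andr\'e permutations, and
its greatest letter lies in $v$. A cycle $(a_1,\ldots,a_k)$ with least element
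$a_1$ is an \emph{Andr\'e cycle} if $a_2\cdots a_k$ is an Andr\'e permutation.

\begin{thm}[{Hwang, Jang and Oh~\cite[Theorem~3.4]{HJO}}]\label{thm:HJO}
The set $\Web_n$ consists of the permutations of $[n]$ all of whose cycles are
Andr\'e cycles.
\end{thm}

Put $M_0:=\{\{1,2\},\{3,4\},\ldots,\{2n-1,2n\}\}$ and
$\tWeb_n:=\{\sigma\in\Web_n:M(\sigma)=M_0\}$, and let $f(n,k)$ count the
$\sigma\in\tWeb_n$ with $\sigma_1=k$. Define polynomials $s_{i,j}(q)$, equal to
zero unless $1\le j\le\lceil i/2\rceil$, by $s_{1,1}(q)=1$ and, for $i\ge1$,
\begin{equation}\label{eq:seidel}
\begin{cases}
s_{2i,j}(q)=s_{2i,j+1}(q)+q^{i-j}s_{2i-1,j}(q), & 1\le j\le i;\\
s_{2i+1,j}(q)=s_{2i+1,j-1}(q)+q^{j-1}s_{2i,j}(q), & 1\le j\le i+1.
\end{cases}
\end{equation}
The first rows appear in Fig.~\ref{fig:seidel}. At $q=1$ this is the classical
\emph{Seidel triangle}, whose borders $s_{2n-1,n}(1)$ and $s_{2n,1}(1)$ are the
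Genocchi numbers and the median Genocchi numbers. A different $q$-analog, with the
weight $q^{j-1}$ in both recurrences, is due to Zeng and Zhou~\cite{ZZ}.

\begin{figure}[h]
\small
\begin{tabular}{c|cccc}
$i\backslash j$ & 1 & 2 & 3 & 4\\ \hline
1 & $1$\\
2 & $1$\\
3 & $1$ & $1$\\
4 & $1+q$ & $1$\\
5 & $1+q$ & $1+2q$ & $1+2q$\\
6 & $(1+q)^3$ & $1+3q+2q^2$ & $1+2q$\\
7 & $(1+q)^3$ & $1+4q+6q^2+3q^3$ & $1+4q+7q^2+5q^3$ & $1+4q+7q^2+5q^3$
\end{tabular}
\caption{The polynomials $s_{i,j}(q)$ for $i\le7$.\label{fig:seidel}}
\end{figure}

The next statement was conjectured in~\cite{HJO}. Dong, Lin and Pan deduced it from
Nakamigawa's work~\cite{Nak} on chord diagrams.

\begin{thm}[Dong, Lin and Pan~\cite{DLP}]\label{thm:DLP}
For $1\le k\le n$,
$$f(2n,2k-1)=s_{2n-1,n-k+1}(1)\quad\text{and}\quad f(2n+1,2k-1)=s_{2n,k}(1).$$
\end{thm}

Their argument does not identify the permutations being counted, and they left this
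as a problem.

\begin{prob}[Dong, Lin and Pan~\cite{DLP}]\label{prob:DLP}
Which web permutations belong to $\tWeb_n$?
\end{prob}

The \emph{Lehmer code} of $\sigma\in\Sym_n$ is the sequence with entries
$c_i(\sigma):=|\{j>i:\sigma_j<\sigma_i\}|$. It gives a short answer to
Problem~\ref{prob:DLP}.

\begin{thm}\label{thm:code}
A permutation $\sigma\in\Sym_n$ lies in $\tWeb_n$ if and only if all its cycles are
Andr\'e cycles and all entries of its Lehmer code are even.
\end{thm}

Even inversion tables also occur in the model of Dumont and Viennot~\cite{DV} for
the Genocchi numbers, where they are imposed on alternating permutations.

Theorem~\ref{thm:code} suggests halving the code. Let $t_{i,j}$ be the
transposition of $i$ and $j$, with $t_{i,i}=id$. Each $\sigma\in\tWeb_n$ factors
uniquely as $t_{1,\ell_1}t_{2,\ell_2}\cdots t_{n,\ell_n}$ with $\ell_i\ge i$. Start
from the permutation with Lehmer code $(c_1(\sigma)/2,\ldots,c_n(\sigma)/2)$ and,
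for $i=n,n-1,\ldots,1$ in turn, put its letters in positions $i$ and $\ell_i$ in
increasing order. Call the result $\Phi(\sigma)$, and set
$$
f_q(n,k):=\sum_{\sigma\in\tWeb_n,\ \sigma_1=k}q^{\inv(\Phi(\sigma))}.
$$
For instance, $\sigma=364512=t_{1,3}t_{2,6}t_{3,4}t_{4,5}$ has code $242200$. The
permutation with code $121100$ is $243516$, and
$243516\to243156\to241356\to142356=\Phi(\sigma)$.

\begin{thm}\label{thm:qseidel}
The map $\Phi$ is a bijection from $\tWeb_n$ to
$$\cR_n:=\{r\in\Sym_n: i<2r_i\le n+i\text{ for all }i\}.$$
Moreover, for $1\le k\le n$,
$$
f_q(2n,2k-1)=q^{k-1}s_{2n-1,n-k+1}(q)\quad\text{and}\quad
f_q(2n+1,2k-1)=q^{k-1}s_{2n,k}(q).
$$
\end{thm}

Setting $q=1$ gives a bijective proof of Theorem~\ref{thm:DLP} that does not
use~\cite{Nak}. The sets $\cR_n$, with their forced first and last letters removed,
were counted by Fu, Lin and Sun~\cite{FLS} in their work on permanents.

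Our main result treats all matchings, and it explains the choice of weights
in~\eqref{eq:seidel}. For a chord $\{a<b\}$ of a matching we call $a$ an
\emph{opener}, $b$ a \emph{closer}, and write $\bar a=b$.

\begin{defi}\label{def:rout}
Let $F$ be a noncrossing matching of $[2n]$. For $1<u<2n$, let $L(u)$ be the
largest opener $a$ of $F$ with $a<u<\bar a$, or $1$ if there is none. Put
$$
(R(u),\beta(u)):=\begin{cases}
(\bar u,\ (\bar u-u+1)/2) & \text{if $u$ is an opener of $F$};\\
(u+1,\ 0) & \text{if $u$ is a closer of $F$}.
\end{cases}
$$
Let $\Gamma_F$ be the digraph on $[2n]$ with a \emph{left edge} $u\to L(u)$ and a
\emph{right edge} $u\to R(u)$ for each $1<u<2n$. Let $E$ be any matching of $[2n]$.
An \emph{$F$-routing} of $E$ is a family $\gamma=(\gamma_a)_{a\in[2n]}$ of directed
paths in $\Gamma_F$, where $\gamma_a$ runs from $a$ to $1$ or to $2n$, such that
\begin{itemize}
\item[(R1)] $\gamma_a$ and $\gamma_b$ have no common vertex whenever $\{a,b\}\in E$;
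\item[(R2)] for $1<u<2n$, exactly $\beta(u)$ of the paths use the edge $u\to L(u)$.
\end{itemize}
The set of these families is denoted by $\Rout(E,F)$. Label the chords of $E$ by
$1,\ldots,n$ in the order of their openers, and give $\gamma_a$ the label of the
chord containing $a$. Then $\inv(\gamma)$ is the number of triples $(u,a,b)$ such
that $\gamma_a$ leaves $u$ by the left edge, $\gamma_b$ leaves $u$ by the right
edge, and $\gamma_a$ has a larger label than $\gamma_b$.
\end{defi}

For $\pi\in\Sym_n$ let $E(\pi):=\{\{\pi_i,n+i\}:i\in[n]\}$. Let $\Web(\pi)$ be the
set of \emph{web permutations from $\pi$} introduced in~\cite{DLP}, so that
$\Web(id)=\Web_n$, and put $\Web(\pi,F):=\{\sigma\in\Web(\pi):M(\sigma)=F\}$. Every
noncrossing matching $F$ equals $M(w)$ for exactly one $123$-avoiding
$w\in\Sym_n$ (see Lemma~\ref{lem:FG}). Let $\al(F)$ be the number of pairs of chords
of $F$ one of which lies entirely to the left of the other, and set
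$$\kappa(w):=\tfrac12\Bigl(\al(M(w))+\tbinom n2-\inv(w)\Bigr).$$
Finally, $P_{\pi,w}(q)$ denotes the Kazhdan--Lusztig polynomial~\cite{KL}, which is
zero unless $\pi\le w$ in the Bruhat order.

\begin{thm}\label{thm:main}
Let $\pi,w\in\Sym_n$, where $w$ avoids $123$, and let $F=M(w)$. There is an explicit
bijection $\Psi:\Web(\pi,F)\to\Rout(E(\pi),F)$, and
\begin{equation}\label{eq:main}
P_{\pi,w}(q)=\sum_{\gamma\in\Rout(E(\pi),F)}q^{\inv(\gamma)-\kappa(w)}
=\sum_{\sigma\in\Web(\pi,F)}q^{\inv(\Psi(\sigma))-\kappa(w)}.
\end{equation}
\end{thm}

\begin{remark}
That these Kazhdan--Lusztig polynomials are coefficients in the Temperley--Lieb
algebra follows from a theorem of Fan and Green~\cite{FG}. Rhoades and
Skandera~\cite{RS} used this at $q=1$, where the polynomials become, up to sign, the
coefficients of Temperley--Lieb immanants. The new point in~\eqref{eq:main} is the
counting rule. The closest formula we know is that of Lu, Ren, Shen and
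Wang~\cite{LRSW}, which concerns $q=1$ and, in our indexing, those $w$ that also
avoid $4231$. Positive rules are known for other families of $w$, including the
Grassmannian~\cite{LS}, $3412$-avoiding~\cite{Las} and
$321$-hexagon-avoiding~\cite{BW} cases.
\end{remark}

The matching $M_0$ corresponds to the $123$-avoiding permutation
$\omega_n:=\cdots56\,34\,12$, whose code has entries $2\lfloor(n-i)/2\rfloor$. Thus
$\omega_5=53412$ and $\omega_6=563412$. For $n\ge5$ it belongs to none of the three
families just listed. For this permutation, routings reduce to rook placements. Let
\begin{align*}
\cR(\pi)&:=\{r\in\Sym_n:\pi_i<2r_i\le n+i\text{ for all }i\},\\
\inv_\pi(r)&:=|\{(i,j):\pi_i<\pi_j\text{ and }2r_j<2r_i\le n+j\}|.
\end{align*}
Let $p_0:=id$, and $p_t:=23\cdots t\,1\,(t+1)\cdots n$ for $2\le t\le n$.

\begin{thm}\label{thm:rook}
For every $\pi\in\Sym_n$,
\begin{equation}\label{eq:rook}
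P_{\pi,\omega_n}(q)=\sum_{r\in\cR(\pi)}q^{\inv_\pi(r)}.
\end{equation}
Each entry of the $q$-Seidel triangle is a Kazhdan--Lusztig polynomial: for
$1\le k\le n$,
\begin{equation}\label{eq:sKL}
s_{2n-1,n-k+1}(q)=P_{p_{2k-2},\,\omega_{2n-1}}(q)\quad\text{and}\quad
s_{2n,k}(q)=P_{p_{2k-2},\,\omega_{2n}}(q).
\end{equation}
In particular, $P_{id,\omega_n}(1)$ is a Genocchi number for odd $n$ and a median
Genocchi number for even $n$.
\end{thm}

Heard and Kujawa~\cite{HK} proved that the Specht-to-web transition matrix remains
positive for the Hecke algebra. They asked for a combinatorial description of its
entries, and whether the entries are always palindromic. Corollary~\ref{cor:HK}
supplies the description for the shape $(n,n)$ and a nonpalindromic entry for the
shape $(5,5)$.

Section~\ref{sec:code} recalls grid configurations and proves
Theorem~\ref{thm:code}. Section~\ref{sec:phi} studies $\Phi$ and proves
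Theorem~\ref{thm:qseidel}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:rout}, which is independent of Section~\ref{sec:phi}.
Section~\ref{sec:rook} contains the proof of Theorem~\ref{thm:rook} and two
applications.

\section{Grid configurations and proof of Theorem~\ref{thm:code}}\label{sec:code}

Throughout, $\chi(\mathsf S)\in\{0,1\}$ is the truth value of a statement
$\mathsf S$. For $\sigma\in\Sym_n$, we write $\sigma'\in\Sym_{n-1}$ for the
permutation whose letters have the same relative order as
$\sigma_2\cdots\sigma_n$.

\subsection{Web permutations}
We follow~\cite{HJO}, whose boundary labels exceed those of~\cite{DLP} by one. In an
$n\times n$ grid, $(i,j)$ is the cell in the $i$th column from the left and the
$j$th row from the bottom. The left boundary is labeled $1,\ldots,n$ upwards, and
the top boundary $n+1,\ldots,2n$ rightwards. Given $\sigma\in\Sym_n$, mark the cells
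$(i,\sigma_i)$ and join each mark by straight lines to the left and top boundaries.
The strands of this \emph{grid configuration} $G(\sigma)$ form the matching
$E(\sigma)$.

A cell traversed by two lines is a \emph{crossing}. To \emph{smooth} it is to
replace it by two arcs, one joining its left and bottom sides and one joining its
top and right sides. The matching $M(\sigma)$ is obtained by smoothing every
crossing of $G(\sigma)$. To \emph{switch} a crossing $(i,j)$ is to replace $\sigma$
by $\sigma t_{i,\ell}$, where $\sigma_\ell=j$.

Start with $G(\pi)$. As long as there is an unsmoothed crossing, take the highest
one in the leftmost column that contains one, and either smooth it or switch it. The
permutations that can occur at the end form the set $\Web(\pi)$. Other orders of
resolution are allowed in~\cite{HJO}, and they lead to the same set
$\Web_n=\Web(id)$ by~\cite[Proposition~2.1]{HJO}.

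\subsection{Removing the first column}
For a matching $E$ of $[2n-2]$ and $k\in[n]$, let $\iota_k(E)$ be obtained by adding
$2$ to all points that are at least $k$ and then adjoining the chord $\{k,k+1\}$.
For $\pi\in\Sym_n$ and $k=\pi_\ell$, put $\pi^{[k]}:=(\pi t_{1,\ell})'$.

\begin{lem}\label{lem:column}
Let $\pi,\sigma\in\Sym_n$ and $k=\sigma_1$. Then
\begin{itemize}
\item[(a)] $M(\sigma)=\iota_k(M(\sigma'))$;
\item[(b)] $\sigma\in\Web(\pi)$ if and only if $k\ge\pi_1$ and
$\sigma'\in\Web(\pi^{[k]})$.
\end{itemize}
\end{lem}

\begin{proof}
(a) In the first column of $G(\sigma)$, the cells below row $k$ contain only a
horizontal line, and the cells above row $k$ are crossings. After smoothing, the
boundary points $k$ and $k+1$ are joined to each other. The right side of the cell
$(1,j)$ is joined to the boundary point $j$ if $j<k$, and to $j+1$ if $j>k$. Outside
the first column, row $k$ contains only vertical lines. Deleting column $1$ and row
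$k$ leaves the smoothed configuration of $\sigma'$, which proves (a).

(b) The crossings in the first column of $G(\pi)$ are the cells $(1,j)$ with
$j>\pi_1$. Either all of them are smoothed, and then $k=\pi_1$, or those above some
row $k>\pi_1$ are smoothed and $(1,k)$ is switched. No later step takes place in
column $1$ or row $k$. Once these are deleted, the later steps are exactly those of
the process for $\pi^{[k]}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:code}}]
We have $\iota_k(E)=M_0$ if and only if $k$ is odd and $E$ is the matching $M_0$ of
$[2n-2]$. Now $c_1(\sigma)=\sigma_1-1$ and $c_i(\sigma')=c_{i+1}(\sigma)$. By
Lemma~\ref{lem:column}(a) and induction, an arbitrary $\sigma\in\Sym_n$ satisfies
$M(\sigma)=M_0$ if and only if every $c_i(\sigma)$ is even. It remains to apply
Theorem~\ref{thm:HJO}.
\end{proof}

Suppose that a matching contains $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$. To
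\emph{expand} it at this pair is to form two new matchings, in which the pair is
replaced by $\{a,b\},\{c,d\}$ and by $\{a,d\},\{b,c\}$. The following fact
underlies both~\cite{HJO} and~\cite{DLP}. We include a proof in order to fix the
order of the expansions.

\begin{lem}\label{lem:tree}
There is a binary tree of expansions with root $E(\pi)$ whose leaves are indexed by
$\Web(\pi)$, the leaf indexed by $\sigma$ being $M(\sigma)$.
\end{lem}

\begin{proof}
For $k=\pi_\ell\ge\pi_1$, the matching $E_k:=\iota_k(E(\pi^{[k]}))$ has the chords
\begin{equation}\label{eq:Ek}
\{k,k+1\},\qquad \{\pi_i+\chi(\pi_i>k),\,n+i\}\ \ (i\ne1,\ell),\qquad
\{\pi_1,n+\ell\}\ \ (\text{if }\ell>1).
\end{equation}
Let $D_k$ consist of $\{\pi_1,k+1\}$ and the chords $\{\pi_i+\chi(\pi_i>k),n+i\}$
with $i\ge2$. Then $D_n=E(\pi)$ and $D_{\pi_1}=E_{\pi_1}$. For $k>\pi_1$, expanding
$D_k$ at $\{\pi_1,k+1\},\{k,n+\ell\}$ produces $D_{k-1}$ and $E_k$. In this way we
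obtain each $E_k$ with $\pi_1\le k\le n$ once. Since $\iota_k$ commutes with
expansions, we conclude by induction and Lemma~\ref{lem:column}.
\end{proof}

\section{The bijection $\Phi$ and proof of Theorem~\ref{thm:qseidel}}\label{sec:phi}

For the induction we need $\Phi$ with an arbitrary starting permutation. Given
$\sigma\in\Web(\pi,M_0)$, write $\sigma=\pi\,t_{1,\ell_1}\cdots t_{n,\ell_n}$ with
$\ell_i\ge i$. The code of $\sigma$ is even by the proof of Theorem~\ref{thm:code}.
Define $\Phi_\pi(\sigma)$ as in the introduction: halve the code, then sort the
positions $i$ and $\ell_i$ for $i=n,\ldots,1$. For $r\in\cR(\pi)$ put
$$K(r):=\max\bigl(\{2r_1-1\}\cup\{\pi_i:\pi_i=2r_i-1\}\bigr).$$
This is an odd number with $\pi_1\le K(r)\le n$.

\begin{prop}\label{prop:phi}
The map $\Phi_\pi$ is a bijection from $\Web(\pi,M_0)$ to $\cR(\pi)$, and
$K(\Phi_\pi(\sigma))=\sigma_1$.
\end{prop}

\begin{proof}
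We use induction on $n$, the case $n=1$ being trivial. Fix an odd number $k=2m-1$
with $\pi_1\le k\le n$, and let $\pi_\ell=k$. It suffices to show that $\Phi_\pi$
maps the $\sigma\in\Web(\pi,M_0)$ with $\sigma_1=k$ bijectively onto
$Y:=\{r\in\cR(\pi):K(r)=k\}$.

By Lemma~\ref{lem:column}, $\sigma\mapsto\sigma'$ is a bijection from these
permutations to $\Web(\pi^{[k]},M_0)$. Also $\ell_1=\ell$ and
$\sigma'=\pi^{[k]}t_{1,\ell_2-1}\cdots t_{n-1,\ell_n-1}$. Hence the permutation
$\rho$ reached just before the last sorting step has $\rho_1=m$ and
$\rho'=\Phi_{\pi^{[k]}}(\sigma')$. By induction, $\sigma\mapsto\rho$ is a bijection
onto
$$X:=\{\rho\in\Sym_n:\rho_1=m,\ \rho'\in\cR(\pi^{[k]})\}.$$

In general, $r\in\cR(\pi)$ means that, for each $i$, the points $2r_i-1$ and $2r_i$
lie in the closed interval spanned by the chord of $E(\pi)$ ending at $n+i$. The
relabeling in $\iota_k$ is increasing. For $i\ge2$ it sends $(n-1)+(i-1)$ to $n+i$,
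and $\{2\rho'_{i-1}-1,2\rho'_{i-1}\}$ to $\{2\rho_i-1,2\rho_i\}$. So
by~\eqref{eq:Ek}, a permutation $\rho$ with $\rho_1=m$ lies in $X$ if and only if
\begin{itemize}
\item[(i)] $\pi_i+\chi(\pi_i>k)<2\rho_i\le n+i$ for all $i\ne1,\ell$;
\item[(ii)] $\pi_1<2\rho_\ell\le n+\ell$.
\end{itemize}
Here (ii) is automatic if $\ell=1$.

On the other hand, by the definition of $K$, a permutation $r$ lies in $Y$ if and
only if it satisfies (i) together with
$$\pi_1<2r_1,\qquad r_1\le m\le r_\ell,\qquad 2r_\ell\le n+\ell,\qquad
m\in\{r_1,r_\ell\}.$$
If $\ell=1$, it follows that $X=Y$. If $\ell>1$ then, as $\pi_1<2m\le n+\ell$, the
displayed conditions say that $r_1<r_\ell$ and $\{r_1,r_\ell\}=\{m,b\}$ for some $b$
with $\pi_1<2b\le n+\ell$. In both cases, sorting the positions $1$ and $\ell$ is a
bijection from $X$ to $Y$.
\end{proof}

Every $r\in\cR_n=\cR(id)$ has $r_1=1$, since the letter $1$ fits nowhere else. Thus
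$K(r)$ is the largest $i$ with $2r_i-i=1$. Table~\ref{tab} shows the case $n=6$.

\begin{table}[h]
\small
\begin{tabular}{c|ccc|ccc|cc}
$\sigma$ &123456&125634&145236&341256&345612&364512&534612&563412\\
$\Phi(\sigma)$&123456&123546&124356&132456&132546&142356&124536&142536\\
$\inv(\Phi(\sigma))$&0&1&1&1&2&2&2&3
\end{tabular}
\medskip
\caption{The bijection $\Phi$ on $\tWeb_6$.\label{tab}}
\end{table}

Let $\cR_n^{(t)}:=\{\rho\in\cR_n:2\rho_i<n+i\text{ for all }i\le t\}$.

\begin{lem}\label{lem:rec}
For $n,k\ge1$ with $2k-2\le n$,
$$
q^{1-k}f_q(n+1,2k-1)=\sum_{\rho\in\cR_n^{(2k-2)}}q^{\inv(\rho)}
=\sum_{j\le n+2-2k}f_q(n,j).
$$
\end{lem}

\begin{proof}
By Proposition~\ref{prop:phi}, $f_q(n+1,2k-1)$ counts by inversions the
$r\in\Sym_{n+1}$ with $r_{2k-1}=k$ and
\begin{equation}\label{eq:rcond}
i<2r_i\le n+1+i\quad(i\le2k-2),\qquad i+1<2r_i\le n+1+i\quad(i\ge2k).
\end{equation}
Delete the letter $k$ and lower the larger letters by one, obtaining
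$\rho\in\Sym_n$. We claim that~\eqref{eq:rcond} is equivalent to
$\rho\in\cR_n^{(2k-2)}$.

For $i\ge2k$, the condition on $r_i$ is equivalent to
$i-1<2\rho_{i-1}\le n+i-1$, because either of them forces $\rho_{i-1}=r_i-1$. For
$i\le2k-2$, the condition on $r_i$ is equivalent to $i<2\rho_i<n+i$. Indeed, if
$r_i<k$ then the two lower bounds coincide and both upper bounds hold automatically,
while if $r_i>k$ then the two upper bounds coincide and both lower bounds hold
automatically. This proves the claim.

All letters to the right of $k$ in $r$ exceed $k$. So exactly $k-1$ of the $2k-2$
letters to its left exceed $k$, and $\inv(r)=\inv(\rho)+k-1$. The first equality
follows.

For the second, set $\rho^*_i:=n+1-\rho_{n+1-i}$. With $j=n+1-i$ we have
$2\rho^*_i-i=n+1-(2\rho_j-j)$. Hence $\rho\mapsto\rho^*$ is an involution of $\cR_n$.
It preserves $\inv$, and $\rho\in\cR_n^{(2k-2)}$ if and only if
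$K(\rho^*)\le n+2-2k$. Now apply Proposition~\ref{prop:phi} again.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:qseidel}}]
The first assertion is the case $\pi=id$ of Proposition~\ref{prop:phi}. We have
$f_q(2,1)=1=s_{1,1}(q)$, and $f_q(n,j)=0$ for even $j$. Assume the formula for
$f_q(2n,\cdot)$. For $1\le k\le n+1$, Lemma~\ref{lem:rec} and~\eqref{eq:seidel}
give successively
\begin{align*}
q^{1-k}f_q(2n+1,2k-1)&=\sum_{j=1}^{n+1-k}q^{j-1}s_{2n-1,n+1-j}(q)=s_{2n,k}(q),\\
q^{1-k}f_q(2n+2,2k-1)&=\sum_{j=1}^{n+2-k}q^{j-1}s_{2n,j}(q)=s_{2n+1,n+2-k}(q).
\end{align*}
The theorem follows by induction.
\end{proof}

\section{Routings and proof of Theorem~\ref{thm:main}}\label{sec:rout}

We fix a noncrossing matching $F$ of $[2n]$ and write $N:=\binom n2$. We first show
that $F$ is the only noncrossing matching with an $F$-routing. We then show that
counting $F$-routings by inversions defines a linear functional on a
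Temperley--Lieb module. Up to a scalar, this functional must therefore extract the
coefficient of $F$.

Three ideas are borrowed. Isolating $F$ by one monomial, in coordinates adapted to a
triangulation containing $F$, is modeled on the proper Laurent monomial property of
cluster algebras~\cite{CL}. The recoloring in Lemma~\ref{lem:recolor} is the usual
exchange of planar flows, as in~\cite{DKK}. Successive symmetrizations go back to the
constructions of Zelevinsky~\cite{Zel} and of Frenkel and Khovanov~\cite{FK}.

\subsection{Walkers}

\begin{lem}\label{lem:order}
The points $2,\ldots,2n-1$ can be deleted from $[2n]$ one at a time so that, when
$u$ is deleted, its two neighbors among the surviving points are $L(u)$ and $R(u)$.
\end{lem}

\begin{proof}
Go through the chords $\{a<b\}$ of $F\cup\{\{1,2n\}\}$ in order of increasing
$b-a$. For each, delete from left to right the surviving points strictly between $a$
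and $b$. These are the points whose innermost strictly enclosing chord is $\{a,b\}$,
and $a$ and $b$ themselves still survive. So when such a point $u$ is deleted, its
left neighbor is $a=L(u)$. The point $R(u)$ survives too, since it either equals $b$
or has the same innermost enclosing chord as $u$. Any points between $u$ and $R(u)$
lie under the shorter chord $\{u,\bar u\}$ and are already gone.
\end{proof}

In particular $\Gamma_F$ is acyclic. Place a walker on each point of $[2n]$. When
$u$ is deleted, let each walker standing on $u$ step to $L(u)$ or to $R(u)$. The
possible histories are exactly the families of paths $(\gamma_a)_{a\in[2n]}$ ending
in $\{1,2n\}$. The following facts are immediate from this description.
\begin{itemize}
\item[(W1)] Two paths share a vertex if and only if their walkers meet, because a
walker stays on a point until that point is deleted.
\item[(W2)] Two walkers cannot exchange their order without meeting.
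\item[(W3)] Under (R2), the number of walkers on each point at each time is
determined by $F$. Hence so is the number of paths using each edge.
\end{itemize}

Call a family satisfying (R1) an \emph{$E$-system}. For real numbers
$z_1<\cdots<z_{2n}$ put $Z(E):=\prod_{\{a<b\}\in E}(z_b-z_a)$. Define
$\lambda_u\in(0,1)$ by $z_u=\lambda_uz_{L(u)}+(1-\lambda_u)z_{R(u)}$, and give the
left and right edges out of $u$ the weights $\lambda_u$ and $1-\lambda_u$. The weight
of a family of paths is the product of the weights of all its steps.

\begin{lem}\label{lem:weight}
If $z_{2n}-z_1=1$, then the total weight of all $E$-systems is $Z(E)$.
\end{lem}

\begin{proof}
Condition (R1) concerns each chord $\{a<b\}$ separately. In the difference
$z_b-z_a$, substitute $\lambda_uz_{L(u)}+(1-\lambda_u)z_{R(u)}$ for $z_u$, taking the
points $u$ in the order of deletion. At each stage $z_b-z_a$ is the weighted sum of
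$z_y-z_x$ over the partial histories in which the two walkers have not met, where
$x<y$ are their current positions. Indeed, a step that makes them meet contributes
zero, and otherwise (W2) keeps them in order. At the end $z_y-z_x=z_{2n}-z_1=1$.
\end{proof}

\begin{lem}\label{lem:dual}
The set $\Rout(F,F)$ has exactly one element $\gamma$, and $\inv(\gamma)=\al(F)$.
If $F'\ne F$ is noncrossing, then $\Rout(F',F)=\emptyset$.
\end{lem}

\begin{proof}
Let $\{a<b\}\in F$. The points between $a$ and $b$ are deleted before $a$ or $b$ is,
and the two walkers then stand on neighboring surviving points. When one of these
points is deleted, (R1) forces its walker to step away from the other, and the two
are again neighbors. So there is exactly one $F$-system $\gamma$. In it, paths from
openers use only left edges and paths from closers use only right edges.

The path from an opener visits only openers. It visits an opener $u>1$ exactly when
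its chord is $\{u,\bar u\}$ or is nested in it. There are $\beta(u)$ such chords, so
(R2) holds. Now let $a$ be any opener and $b$ any closer. The path $\gamma_a$
decreases and $\gamma_b$ increases, so they share at most one vertex, and none if
$a<b$. If $b<a$ they do share a vertex by (W2). This vertex lies in $[b,a]$, so it is
neither $1$ nor $2n$, and $\gamma_a$ has the larger label. Hence
$\inv(\gamma)=\al(F)$.

Suppose $z_{2n}-z_1=1$. By Lemma~\ref{lem:weight}, $\gamma$ has weight $Z(F)$. By
(W3), so does every family satisfying (R2). If $\Rout(F',F)\neq\emptyset$, then
Lemma~\ref{lem:weight} and homogeneity therefore give
\begin{equation}\label{eq:ineq}
Z(F')\ge Z(F)\qquad\text{for all }z_1<\cdots<z_{2n}.
\end{equation}
Being noncrossing, $F'$ contains a chord $\{i,i+1\}$. Letting $z_{i+1}$ tend to
$z_i$ in~\eqref{eq:ineq} shows that $F$ contains this chord as well. Cancelling
$z_{i+1}-z_i$ leaves the inequality~\eqref{eq:ineq} for the two matchings with this
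chord removed. By induction $F'=F$.
\end{proof}

\subsection{The bijection $\Psi$}

\begin{lem}\label{lem:recolor}
If expanding $E$ at $\{a,c\},\{b,d\}$ produces $E'$ and $E''$, then there is an
explicit bijection $\Rout(E,F)\to\Rout(E',F)\sqcup\Rout(E'',F)$.
\end{lem}

\begin{proof}
Split each vertex $u$ of $\Gamma_F$ into an edge $u^-\to u^+$, with the old edges
entering $u^-$ and leaving $u^+$. For $u\in\{a,b,c,d\}$ add a source $\hat u$ and an
edge $\hat u\to u^-$. Given an $E$-system, color the edges of $\gamma_a,\gamma_c$ red
and those of $\gamma_b,\gamma_d$ blue, with each path starting at its new source.
Each color reaches both $1^+$ and $(2n)^+$.

Keep the edges that have exactly one color, and reverse the blue ones. Apart from the
four sources, every vertex is now isolated or has one incoming and one outgoing edge.
So the component of $\hat b$ is a directed path that starts at $\hat c$ or at
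$\hat a$. Exchange the colors along this path. Each color remains a flow in an
acyclic graph using each edge $u^-\to u^+$ at most once, so it is again a pair of
disjoint paths. The red and blue sources become $\{a,b\}$ and $\{c,d\}$ in the first
case, and $\{b,c\}$ and $\{a,d\}$ in the second.

We have thus mapped each $E$-system to an $E'$-system or an $E''$-system. The map
preserves the number of paths on every edge, and hence the weight. It is injective,
since the same exchange undoes it. Now
$$(z_c-z_a)(z_d-z_b)=(z_b-z_a)(z_d-z_c)+(z_d-z_a)(z_c-z_b)$$
gives $Z(E)=Z(E')+Z(E'')$. As all weights are positive, Lemma~\ref{lem:weight} shows
that the map is surjective. Finally, a system satisfies (R2) if and only if its image
does.
\end{proof}

Applying Lemma~\ref{lem:recolor} at every interior node of the tree of
Lemma~\ref{lem:tree} yields a bijection
$$\Rout(E(\pi),F)\longrightarrow\bigsqcup_{\sigma\in\Web(\pi)}\Rout(M(\sigma),F).$$
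By Lemma~\ref{lem:dual}, the set indexed by $\sigma$ has one element if
$M(\sigma)=F$ and is empty otherwise. So we have a bijection from $\Rout(E(\pi),F)$
to $\Web(\pi,F)$. We define $\Psi$ to be its inverse.

\subsection{The Temperley--Lieb module}
Let $\Bbbk:=\mathbb Z[A^{\pm1}]$ and $q:=A^4$, and write $t_i:=t_{i,i+1}$. Let $W$ be
the free $\Bbbk$-module on the noncrossing matchings of $[2n]$, drawn in the upper
half-plane. The Temperley--Lieb generator $e_i$ acts on $W$ by joining the strands
that end at $i$ and $i+1$ and adding a new chord $\{i,i+1\}$. A closed loop counts as
the factor $\delta:=-A^2-A^{-2}$.

The Kauffman bracket~\cite{Kau} sends every tangle diagram with endpoints $[2n]$ to
an element of $W$, and it is invariant under Reidemeister moves II and III. Attach
below a diagram a crossing of the strands that end at $i$ and $i+1$, with the former
on top. Of the two mirror conventions for the bracket, we take the one in which this
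operation acts as $T_i:=A+A^{-1}e_i$. Then $T_i^{-1}=A^{-1}+Ae_i$.

Let $h=h_1\cdots h_{2n}$ be a word in which each of $1,\ldots,n$ occurs twice. Join
the two positions of each letter by a simple arc, letting smaller letters pass over
larger ones. Let $\langle h\rangle\in W$ be the bracket of this diagram. It does not
depend on the drawing, since each arc can be moved through simple arcs in its own
horizontal layer, and this involves only moves II and III. Consequently
\begin{equation}\label{eq:act}
T_i\langle h\rangle=\langle ht_i\rangle\quad\text{if }h_i<h_{i+1},\qquad
e_i\langle h\rangle=\delta\langle h\rangle\quad\text{if }h_i=h_{i+1},
\end{equation}
where $ht_i$ is $h$ with $h_i$ and $h_{i+1}$ exchanged. For a matching $E$, let
$h(E)$ be the word whose $a$th letter is the label of the chord containing $a$, as in
Definition~\ref{def:rout}. If $E$ is noncrossing, then $\langle h(E)\rangle=E$.

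\begin{prop}\label{prop:coeff}
For every matching $E$ of $[2n]$, the coefficient of $F$ in $\langle h(E)\rangle$ is
$$A^{\inv(h(E))-2N-2\al(F)}\sum_{\gamma\in\Rout(E,F)}q^{\inv(\gamma)}.$$
\end{prop}

For the proof, put $[h]:=A^{-\inv(h)}\langle h\rangle$ and
$\tau_i:=A^3T_i=q+A^2e_i$. The $\tau_i$ satisfy the braid relations and
$(\tau_i-q)(\tau_i+1)=0$. So $\tau_g$ is defined for $g\in\Sym_{2n}$ by means of any
reduced word. By~\eqref{eq:act},
\begin{equation}\label{eq:tau}
\tau_i[h]=q[ht_i]\quad\text{if }h_i<h_{i+1},\qquad
\tau_i[h]=-[h]\quad\text{if }h_i=h_{i+1}.
\end{equation}

A composition $\mu$ of $2n$ cuts $[2n]$ into consecutive blocks. Call a linear map
$\phi:W\to\Bbbk$ \emph{$\mu$-symmetric} if $\phi\tau_i=q\phi$ whenever $i$ and $i+1$
lie in the same block. By~\eqref{eq:tau}, the value $\phi([h])$ then depends only on
the multisets $B_1,B_2,\ldots$ of letters in the blocks, and it vanishes if some
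$B_j$ has a repeated letter. We denote this value by $\phi(B_1,B_2,\ldots)$. For
disjoint sets $S$ and $S'$, let $\inv(S,S')$ count the pairs in $S\times S'$ whose
first entry is the larger.

\begin{lem}\label{lem:sym}
Let $\mu=(\ldots,x,y,z,\ldots)$ and $\nu=(\ldots,x+d,\,y-d+z,\ldots)$, where
$0\le d\le y$ and the other parts agree. For every $\nu$-symmetric $\psi$ there is a
$\mu$-symmetric $\phi$ such that, whenever $Y$ has no repeated letter,
$$
\phi(\ldots,X,Y,Z,\ldots)=\sum_{S\subseteq Y,\ |S|=d}q^{\inv(S,Y\setminus S)}\,
\psi(\ldots,X\uplus S,\,(Y\setminus S)\uplus Z,\ldots).
$$
\end{lem}

\begin{proof}
Let $G$ be the symmetric group on the $y$ positions of the middle block. Let
$G'\subseteq G$ be the stabilizer of the set of its first $d$ positions, and let
$\mathcal D$ be the set of shortest representatives of the cosets $G'g$. Define
$\phi:=\psi\sum_{g\in\mathcal D}\tau_g$. Since $G'$ preserves the blocks of $\nu$,
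$$\psi\sum_{g\in G}\tau_g=\Bigl(\sum_{g\in G'}q^{\inv(g)}\Bigr)\phi.$$
For $t_i\in G$, right multiplication by $\tau_i$ multiplies $\sum_{g\in G}\tau_g$ by
$q$. As $\Bbbk$ is a domain, $\phi\tau_i=q\phi$ for these $i$. If $i$ and $i+1$ lie in
another block of $\mu$, then $\tau_i$ commutes with all $\tau_g$ for $g\in G$, and
$\psi\tau_i=q\psi$. Thus $\phi$ is $\mu$-symmetric.

To evaluate $\phi$, take $h$ increasing on the middle block. By~\eqref{eq:tau},
$\tau_g[h]=q^{\inv(g)}[hg^{-1}]$ for $g\in G$. As $g$ runs over $\mathcal D$, the
middle block of $hg^{-1}$ runs over the words that list a $d$-subset $S$ of $Y$
increasingly and then $Y\setminus S$ increasingly. For such a word,
$\inv(g)=\inv(S,Y\setminus S)$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:coeff}}]
Let $w_0:=n\cdots21$, so that $E(w_0)$ is the matching with $n$ nested chords. Let
$\psi_0:W\to\Bbbk$ be $A^{2N}$ times the coefficient of $E(w_0)$. For $i\ne n$ we
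have $\psi_0e_i=0$, because $\{i,i+1\}\notin E(w_0)$. So $\psi_0$ is
$(n,n)$-symmetric. The word $12\cdots n\,n\cdots21$ has $2N$ inversions, so $\psi_0$
takes the value $1$ when both blocks equal $\{1,\ldots,n\}$.

By (W3) and Lemma~\ref{lem:dual}, the numbers of walkers on the surviving points form
a well-defined sequence of compositions, from $(1,\ldots,1)$ to $(n,n)$. The
compositions just before and just after the deletion of $u$ are related as $\mu$ and
$\nu$ in Lemma~\ref{lem:sym}, with $d=\beta(u)$. Starting from $\psi_0$ and applying
that lemma backwards along this sequence, we obtain a linear map $\phi_F:W\to\Bbbk$.

Evaluate $\phi_F([h(E)])$ by applying the formula of Lemma~\ref{lem:sym} repeatedly.
The blocks record the labels of the walkers on the surviving points, and $S$ records
the walkers that step to the left. A term vanishes as soon as two walkers with the
same label meet. By (W1), the remaining terms are the $F$-routings of $E$. Hence
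\begin{equation}\label{eq:phiF}
\phi_F(\langle h(E)\rangle)=A^{\inv(h(E))}\sum_{\gamma\in\Rout(E,F)}q^{\inv(\gamma)}.
\end{equation}
By Lemma~\ref{lem:dual}, $\phi_F(F')=0$ for all noncrossing $F'\ne F$. Each nested
pair of chords contributes two inversions to $h(F)$, and the other pairs contribute
none. Therefore
$$\phi_F(F)=A^{2(N-\al(F))}q^{\al(F)}=A^{2N+2\al(F)}.$$
So $\phi_F$ is $A^{2N+2\al(F)}$ times the coefficient of $F$, and~\eqref{eq:phiF}
gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\mathcal H_n$ be the Hecke algebra of $\Sym_n$ over $\Bbbk$, with standard basis
$(H_y)$ and relations $(H_{t_i}-q)(H_{t_i}+1)=0$. Its Kazhdan--Lusztig basis is
$C'_u=A^{-2\inv(u)}\sum_yP_{y,u}(q)H_y$. We use three known facts.
\begin{itemize}
\item[(K1)] By the inversion formula~\cite[Theorem~3.1]{KL},
$$H_y=\sum_u(-1)^{\inv(y)+\inv(u)}A^{2\inv(u)}P_{w_0y,w_0u}(q)\,C'_u.$$
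\item[(K2)] We have $P_{x,w}=P_{x^{-1},w^{-1}}=P_{w_0xw_0,w_0ww_0}$;
see~\cite[Chapter~5]{BB}.
\item[(K3)] Let $\theta$ be the homomorphism from $\mathcal H_n$ to the
Temperley--Lieb algebra on the strands $n+1,\ldots,2n$ given by
$\theta(C'_{t_i})=-e_{n+i}$. If $u$ avoids $321$ and $u=t_{i_1}\cdots t_{i_k}$ is
reduced, then $e_u:=e_{n+i_1}\cdots e_{n+i_k}$ depends only on $u$. Each
Temperley--Lieb diagram equals $e_u$ for exactly one such $u$. By Fan and
Green~\cite{FG}, $\theta(C'_u)=(-1)^{\inv(u)}e_u$ if $u$ avoids $321$, and
$\theta(C'_u)=0$ otherwise.
\end{itemize}
Put $h_\pi:=h(E(\pi))=12\cdots n\,\pi_1\cdots\pi_n$. The next lemma restates these
facts in our notation.

\begin{lem}\label{lem:FG}
The map $M$ is a bijection from the $123$-avoiding permutations of $[n]$ to the
noncrossing matchings of $[2n]$. For every $\pi\in\Sym_n$,
$$\langle h_\pi\rangle=\sum_{w\text{ avoids }123}
A^{N+\inv(\pi)-2\inv(w)}P_{\pi,w}(q)\,M(w).$$
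\end{lem}

\begin{proof}
Write $w=w_0u^{-1}$. Then $w$ avoids $123$ if and only if $u$ avoids $321$. Assume
this, extend the strands of $G(w)$ far to the left and upwards, and sweep the picture
from southwest to northeast with a line of slope $-1$. Name each strand by its row.
Read from northwest to southeast, the strands meet the line first in the order $w_0$
and finally in the order $w$. Two strands cross at most once, so the sweep exhibits
$G(w)$ as the wiring diagram of a reduced word for $u$, attached to the last $n$
points of $E(w_0)$. Smoothing a crossing joins its two incoming ends and its two
outgoing ends, so it replaces $t_i$ by $e_{n+i}$. Hence $M(w)=e_uE(w_0)$, and the
first assertion follows from (K3).

Next, $\theta(H_{t_i})=-1-A^2e_{n+i}=-AT_{n+i}^{-1}$. Writing $\pi=w_0y^{-1}$ and
applying~\eqref{eq:act} along a reduced word for $y$, we get
$\theta(H_y)E(w_0)=(-A)^{\inv(y)}\langle h_\pi\rangle$. By (K1) and (K3),
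$$\langle h_\pi\rangle=\sum_{u\text{ avoids }321}
A^{2\inv(u)-\inv(y)}P_{w_0y,w_0u}(q)\,e_uE(w_0).$$
Finally, $P_{w_0y,w_0u}=P_{\pi,w}$ by (K2), while $\inv(y)=N-\inv(\pi)$ and
$\inv(u)=N-\inv(w)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We have $\inv(h_\pi)=N+\inv(\pi)$. Comparing the coefficients of $F=M(w)$ in
Lemma~\ref{lem:FG} and Proposition~\ref{prop:coeff} gives
$$P_{\pi,w}(q)=A^{-2(\al(F)+N-\inv(w))}\sum_{\gamma\in\Rout(E(\pi),F)}q^{\inv(\gamma)}.$$
The prefactor is $q^{-\kappa(w)}$, which proves the first equality
in~\eqref{eq:main}. The second holds because $\Psi$ is a bijection.
\end{proof}

\begin{exam}
Let $\pi=id$ and $w=45312$. Then
$F=\{\{1,2\},\{3,8\},\{4,5\},\{6,7\},\{9,10\}\}$, $\al(F)=8$ and $\kappa(w)=5$. There
are two routings. In both, $\gamma_2,\gamma_3,\gamma_4$ go to $1$ through $3$, and
$\gamma_7,\gamma_8,\gamma_9$ go straight to $10$. The paths from $5$ and $6$ are
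\begin{align*}
\gamma_5&=(5,6,3,8,9,1), & \gamma_6&=(6,7,8,9,10), & &\text{with }\inv(\gamma)=5;\\
\gamma_5&=(5,6,7,8,9,1), & \gamma_6&=(6,3,8,9,10), & &\text{with }\inv(\gamma)=7.
\end{align*}
This recovers the known value $P_{id,45312}(q)=1+q^2$.
\end{exam}

\section{Rook placements and proof of Theorem~\ref{thm:rook}}\label{sec:rook}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:rook}}]
Since $\omega_n$ has an even code, $M(\omega_n)=M_0$. Also
$\kappa(\omega_n)=\frac12(N+\lfloor n/2\rfloor)=\lfloor n^2/4\rfloor$. For $F=M_0$ we
have $L(u)=1$, $R(u)=u+1$ and $\beta(u)=\chi(u\text{ is odd})$.

Consider an $M_0$-routing $\gamma$ of $E(\pi)$. By (R1) and (W2), the path from $n+i$
runs straight to $2n$. The path from $\pi_i>1$ runs to the right as far as some odd
point $2r_i-1<n+i$, and then jumps to $1$. Put $r_i=1$ if $\pi_i=1$. Condition (R2)
says that $r$ is a permutation. Thus $\gamma\mapsto r$ is a bijection from
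$\Rout(E(\pi),M_0)$ to $\cR(\pi)$.

The path that goes left at $2r_j-1$ has label $\pi_j$. Let $\pi_i<\pi_j$. The path
from $\pi_i$ goes right at this vertex if and only if $r_i>r_j$. The path from $n+i$
does so if and only if $n+i<2r_j$. Hence
$$\inv(\gamma)=|\{(i,j):\pi_i<\pi_j,\ r_i>r_j\}|+|\{(i,j):\pi_i<\pi_j,\ n+i<2r_j\}|.$$
The number of all pairs $(i,j)$ with $n+i<2r_j$ is
$(n-1)+(n-3)+\cdots=\lfloor n^2/4\rfloor$, and each of them has $r_i<r_j$. So the
second term equals
$$\lfloor n^2/4\rfloor-|\{(i,j):\pi_i<\pi_j,\ r_i>r_j,\ n+j<2r_i\}|.$$
Therefore $\inv(\gamma)=\kappa(\omega_n)+\inv_\pi(r)$, and~\eqref{eq:rook} follows
from Theorem~\ref{thm:main}.

We claim that, for $t=0$ or $2\le t\le n$,
\begin{equation}\label{eq:pt}
P_{p_t,\omega_n}(q)=\sum_{\rho\in\cR_n^{(t)}}q^{\inv(\rho)}.
\end{equation}
For $t=0$ this is~\eqref{eq:rook}, because $\inv_{id}=\inv$ on $\cR_n$. Let $t\ge2$
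and $\pi=p_t$. Every $r\in\cR(\pi)$ has $r_t=1$. Moving this letter to the front
gives a bijection $r\mapsto\rho=r\pi^{-1}$ from $\cR(\pi)$ to $\cR_n^{(t)}$. The
inversions of $\rho$ correspond to the pairs $(i,j)$ with $\pi_i<\pi_j$ and
$r_i>r_j$. In such a pair neither index is $t$, so $i<j$ and $2r_i\le n+i<n+j$. Thus
$\inv_\pi(r)=\inv(\rho)$, which proves~\eqref{eq:pt}.

By~\eqref{eq:pt} and Lemma~\ref{lem:rec},
$P_{p_{2k-2},\omega_n}(q)=q^{1-k}f_q(n+1,2k-1)$. Now~\eqref{eq:sKL} follows from
Theorem~\ref{thm:qseidel}.
\end{proof}

We next return to the questions of Heard and Kujawa~\cite{HK}. Write $v:=A^2$ for
their Hecke parameter. The generators $v+e_i=AT_i$ make $W$, after extension of
scalars, the Specht module of shape $(n,n)$, with the noncrossing matchings as its web
basis. Its standard basis is indexed by standard tableaux, or equivalently by
nonnesting matchings $E$. The vector $x_E$ is obtained from $M_0$ by applying these
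generators along a shortest sequence of adjacent exchanges that turns
$1122\cdots nn$ into $h(E)$. Let $\operatorname{cr}(E)$ be the number of crossing
pairs of $E$.

\begin{cor}\label{cor:HK}
For $E$ nonnesting and $F$ noncrossing, the coefficient of $F$ in $x_E$ is
$$\sum_{\gamma\in\Rout(E,F)}v^{\,2\inv(\gamma)+\operatorname{cr}(E)-\al(F)-\binom n2}.$$
For $n=5$, $E=E(id)$ and $F=M_0$, it equals $v^2+2v^4$, which is not palindromic.
\end{cor}

\begin{proof}
As $E$ is nonnesting, $\inv(h(E))=\operatorname{cr}(E)$. Each exchange creates one
inversion, so $x_E=A^{\operatorname{cr}(E)}\langle h(E)\rangle$ by~\eqref{eq:act}.
The formula now follows from Proposition~\ref{prop:coeff}. In the special case,
$\operatorname{cr}(E)=\al(F)=10$ and
$\sum_\gamma q^{\inv(\gamma)}=q^6P_{id,\omega_5}(q)=q^6s_{5,3}(q)=q^6(1+2q)$, where
$q=v^2$.
\end{proof}

Finally, the $q$-median Genocchi numbers $s_{2n,1}(q)$ have a geometric meaning. A
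\emph{Dellac configuration} of size $m$ is a set of cells $(l,j)\in[m]\times[2m]$
with $l\le j\le m+l$ that has two cells for each $l$ and one cell for each $j$. An
inversion of it is a pair of its cells $(l,j),(l',j')$ with $l<l'$ and $j>j'$.
Feigin~\cite{Fei} proved that the polynomial $D_m(q)$ counting these configurations
by inversions is the Poincar\'e polynomial of the degenerate flag variety of
$\mathrm{SL}_m$, with $q$ in cohomological degree two. The correspondence in the
following proof was used at $q=1$ in~\cite{FLS}.

\begin{cor}
For $m\ge1$, we have $P_{id,\omega_{2m+2}}(q)=s_{2m+2,1}(q)=(1+q)^mD_m(q)$.
\end{cor}

\begin{proof}
A permutation $r$ lies in $\cR_{2m+2}$ if and only if it fixes $1$ and $2m+2$ and,
for each $l\in[m]$, both $r_{2l}-1$ and $r_{2l+1}-1$ lie in $[l,m+l]$. The cells
$(l,r_{2l}-1)$ and $(l,r_{2l+1}-1)$ then form a Dellac configuration, and every
configuration arises in this way. The order of the two letters in each of the $m$
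pairs is arbitrary and contributes a factor $1+q$. The other inversions of $r$ are
those of the configuration. Now apply Theorem~\ref{thm:rook}.
\end{proof}

For example, $P_{id,78563412}(q)=(1+q)^3(1+2q+3q^2+q^3)$.

Both of our statistics on web permutations are defined through bijections. We do not
know a statistic with the distribution~\eqref{eq:main} that can be read directly from
the Andr\'e cycles of $\sigma$, and we leave finding one as an open problem.

\end{document}
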